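\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,enumerate}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\title{Every singular value of a curved commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to uniform constants, each singular value of the commutator $[b,H_\gamma]$, where $H_\gamma$ is the Hilbert transform along a monomial curve in $\R^n$. The $k$-th singular value is comparable to the $\ell^\kappa$ average of the $k$ largest mean oscillations of $b$, with $\kappa=(n^2+n+2)/2$. On $L^p$, $1<p<\infty$, the same average bounds from below the geometric mean of the first $k$ approximation numbers. The case $k=1$ is a recent theorem of Li and Zeng.
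\end{abstract}

\maketitle

\section{Introduction}
Our goal is to measure, for every $k$, how far the commutator $[b,H_\gamma]=bH_\gamma-H_\gamma b$ is from the operators of rank less than $k$. Here $n\ge2$,
\[
H_\gamma f(x)=p.v.\int_\R f(x-\gamma(t))\frac{\ud t}{t},\qquad
\gamma(t)=\begin{cases}(\eps_1|t|^{\alpha_1},\ldots,\eps_n|t|^{\alpha_n}),& t\ge0,\\ (\eps_1'|t|^{\alpha_1},\ldots,\eps_n'|t|^{\alpha_n}),& t<0,\end{cases}
\]
the exponents satisfy $0<\alpha_1<\cdots<\alpha_n$, and $\eps,\eps'\in\{-1,1\}^n$ are distinct. A change of parameter only multiplies $H_\gamma$ by a constant, so we normalize $\alpha_1=1$. A \emph{$\gamma$-cube} $Q$ of size $\ell(Q)=r$ is an axis-parallel rectangle with sides $r^{\alpha_1},\ldots,r^{\alpha_n}$. We write $b_Q=\fint_Qb$ and $\osc(b,Q)=\fint_Q|b-b_Q|$, and $\|b\|_{\BMO_\gamma}$ is the supremum of $\osc(b,Q)$ over all $\gamma$-cubes.

Bongers, Guo, Li and Wick \cite{BGLW} proved that
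\begin{equation}\label{eq:bglw}
\|[b,H_\gamma]\|_{L^p\to L^p}\lesssim\|b\|_{\BMO_\gamma},\qquad 1<p<\infty.
\end{equation}
The converse was obtained in the plane by Oikari \cite{O22} and by Li, Martikainen and Oikari \cite{LMO}, and then in every dimension by Li and Zeng \cite{LZ}. Compactness was studied in \cite{O23}.

The norm of an operator $T$ is only the first of its approximation numbers
\[
a_k(T;L^p)=\inf\{\|T-F\|_{L^p\to L^p}:\operatorname{rank}F<k\}.
\]
For $p=2$ these are the singular values $s_k(T)$. For commutators of Calder\'on--Zygmund operators, the link between singular values and mean oscillations goes back to Janson and Wolff \cite{JW} and to Rochberg and Semmes \cite{RS}; see Hyt\"onen \cite{Hyt} for recent progress. That theory does not apply to $H_\gamma$, whose kernel is a singular measure. Indeed, two exponents now compete:
\[
d=\alpha_1+\cdots+\alpha_n,\qquad \kappa=\frac{n^2+n+2}{2}.
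\]
The first is the homogeneous dimension. The second is the critical exponent for integrability of the Fourier transform of a nondegenerate arc, known from Tarry's problem \cite{ACK,BGG}.

Our proof makes precise the idea that a cube $Q$ contributes a whole sequence of singular values, namely its mean oscillation times $j^{-1/\kappa}$, $j\ge1$. For the lower bound we join points by $n$ steps along the curve and telescope, as in \cite{LZ}. We do this on arbitrarily short arcs, which produces many test functions for each cube, and we remove the Jacobian by Janson's Fourier expansion \cite{Jan}. For the upper bound we split $b$ in a way that depends on $k$, and prove a multiscale version of Cwikel's inequality \cite{Cw}. The upper bound then upgrades an averaged lower bound to an individual one; a related bootstrap appears in \cite{Hyt}. To reach $L^p$ we use Weyl's eigenvalue inequality, as is customary in Banach space theory \cite{Ko}.

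Let $\delta_rx=(r^{\alpha_1}x_1,\ldots,r^{\alpha_n}x_n)$, let $\D_j=\{\delta_{2^j}(\nu+[0,1)^n):\nu\in\Z^n\}$, and let $\D=\bigcup_{j\in\Z}\D_j$. By $\Lambda Q$ we mean the open $\gamma$-cube concentric with $Q$ and of size $\Lambda\ell(Q)$. Put $\omega_Q=\omega_Q(b)=\osc(b,3Q)$, let $\omega_1^*\ge\omega_2^*\ge\cdots$ be the decreasing rearrangement of $(\omega_Q)_{Q\in\D}$, and define
\[
\Omega_k(b)=\Big(\frac1k\sum_{j=1}^k(\omega_j^*)^\kappa\Big)^{1/\kappa}
=\sup_{\mathcal F\subset\D,\ \#\mathcal F=k}\Big(\frac1k\sum_{Q\in\mathcal F}\omega_Q^\kappa\Big)^{1/\kappa}.
\]
Our main result is the following.

\begin{thm}\label{thm:main}
Let $b\in L^1_{\rm loc}(\R^n;\C)$ and $1<p<\infty$, and suppose that $[b,H_\gamma]$ is bounded on $L^p$. Then $b\in\BMO_\gamma$, and for every $k\ge1$
\begin{equation}\label{eq:L2}
s_k([b,H_\gamma])\sim\Omega_k(b)
\end{equation}
and
\begin{equation}\label{eq:Lp}
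\Omega_k(b)\lesssim\Big(\prod_{j=1}^ka_j([b,H_\gamma];L^p)\Big)^{1/k}.
\end{equation}
The constants depend only on $\gamma$ and, in \eqref{eq:Lp}, on $p$.
\end{thm}

Since $\Omega_1(b)\sim\|b\|_{\BMO_\gamma}$, the case $k=1$ of \eqref{eq:Lp} is the main theorem of \cite{LZ}. Estimate \eqref{eq:L2} assumes neither compactness nor any rate of decay. It decides membership in every operator ideal on $L^2$, and it shows that the essential norm is comparable to $\lim_k\omega_k^*$. We record two further consequences.

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{thm:main} the following hold.
\begin{enumerate}[\rm(i)]
\item $\Omega_k(b)\lesssim(\log(k+1))^{1/\kappa}\,a_k([b,H_\gamma];L^p)$ for all $k\ge1$.
\item If $b$ is not constant, then $s_k([b,H_\gamma])\gtrsim_b\beta_k$, where
\[
\beta_k=\begin{cases}k^{-1/\kappa},& d<\kappa,\\ (k^{-1}\log(k+1))^{1/\kappa},& d=\kappa,\\ k^{-1/d},& d>\kappa.\end{cases}
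\]
If also $b\in C^1_c$, then $s_k([b,H_\gamma])\sim_b\beta_k$.
\end{enumerate}
\end{cor}

The curves $(t,t^2)$, $(t,t^3)$ and $(t,t^4)$ exhibit the three regimes. For $p\ne2$ we prove only lower bounds. We claim no matching upper bound there, and we do not know whether the logarithm in (i) can be removed.

\section{Preliminaries}
After reflecting coordinates, $\gamma(t)=(t,t^{\alpha_2},\ldots,t^{\alpha_n})$ for $t>0$. For $t<0$, some coordinate of $\gamma(t)$ is then negative. The function $\rho(x)=\max_i|2x_i|^{1/\alpha_i}$ satisfies the triangle inequality. Its ball $B(x,r)$ is the open $\gamma$-cube of centre $x$ and size $r$, and has volume $r^d$. We fix an even integer $q>\max(d,\kappa)$. From the definition of $\Omega_k$,
\begin{equation}\label{eq:mono}
\Omega_K\le\Omega_k\le(K/k)^{1/\kappa}\Omega_K\qquad(k\le K).
\end{equation}

Write $T_b=[b,H_\gamma]$ and $\langle f,g\rangle=\int fg$. For $b\in L^1_{\rm loc}$ the form $\langle T_bf,g\rangle$ is defined on $C_c^\infty\times C_c^\infty$, and boundedness of $T_b$ refers to this form. If $T_b$ is bounded on some $L^p$, then mollification gives
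\begin{equation}\label{eq:off}
\langle T_bf,g\rangle=\int_\R\int_{\R^n}\big(b(y+\gamma(t))-b(y)\big)f(y)g(y+\gamma(t))\ud y\frac{\ud t}{t}
\end{equation}
for all bounded $f,g$ with disjoint compact supports.

We denote the Schatten classes by $S^r$ and put $\|A\|_{(k)}=\frac1k\sum_{j\le k}s_j(A)$. This is a norm, it is lower semicontinuous in the weak operator topology, and $s_k(A)\le\|A\|_{(k)}\le k^{-1/r}\|A\|_{S^r}$ for $r\ge1$. If $A$ has finite rank and eigenvalues $|\mu_1|\ge|\mu_2|\ge\cdots$, and $B$ is bounded, the inequalities of Weyl and Horn \cite[Chapter 1]{Si} state that
\[
\prod_{j\le k}|\mu_j|\le\prod_{j\le k}s_j(A),\quad \sum_{j\le k}|\mu_j|\le\sum_{j\le k}s_j(A),\quad \sum_{j\le k}s_j(AB)\le\sum_{j\le k}s_j(A)s_j(B).
\]
Also, by \cite[Theorem 4.1]{Si}, if $g(D)$ is the Fourier multiplier with symbol $g$, then
\begin{equation}\label{eq:kss}
\|f\,g(D)\|_{S^r}\lesssim\|f\|_r\|g\|_r,\qquad 2\le r<\infty.
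\end{equation}
Finally, recall that a nontrivial real combination of $m$ distinct real exponentials $e^{\alpha\theta}$ has at most $m-1$ real zeros.

\subsection{Test functions}
We shall use the following uniform inverse function theorem twice.

\begin{lem}\label{lem:ift}
Let $\Gamma_0$ be a smooth curve, and let $\sigma^0_1,\ldots,\sigma^0_n$ be interior parameters at which its tangent vectors are linearly independent. There are $\epsilon,\eta>0$ such that, for every $\Gamma$ close enough to $\Gamma_0$ in $C^1$, the map $\Sigma(\sigma)=\sum_i\Gamma(\sigma_i)$ is injective on $U=\sigma^0+(-2\epsilon,2\epsilon)^n$, satisfies $|\det\Sigma'|\sim1$ there, and
\[
\Sigma(U')\supset\Sigma(\sigma^0)+[-2\eta,2\eta]^n,\qquad U'=\sigma^0+[-\epsilon,\epsilon]^n.
\]
\end{lem}
\begin{proof}
Let $A$ be the matrix with columns $\Gamma_0'(\sigma_i^0)$. For small $\epsilon$ the map $\sigma\mapsto\sigma-A^{-1}\Sigma(\sigma)$ has Lipschitz constant at most $1/2$ on $U$. Apply the contraction principle.
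\end{proof}

The next lemma contains all the geometry needed for the lower bounds.

\begin{lem}\label{lem:key}
There is $\Lambda=\Lambda(\gamma)\ge1$ with the following property. Let $T_b$ be bounded on some $L^p$, let $Q\in\D$, and let $N\ge1$. Then there are $O(N)$ pairs of functions $(f_\iota,g_\iota)$ such that
\begin{enumerate}[\rm(a)]
\item $\sum_\iota(|f_\iota|^2+|g_\iota|^2)\lesssim N|Q|^{-1}1_{\Lambda Q}$;
\item the kernel $X_Q(y,z)=\sum_\iota f_\iota(y)g_\iota(z)$ satisfies $\|X_Q\|_2^2\lesssim N$, and vanishes unless $\Lambda^{-1}\ell(Q)\le\rho(z-y)\le\Lambda\ell(Q)$;
\item $\sum_\iota\langle T_bf_\iota,g_\iota\rangle\gtrsim N^{1-1/\kappa}\omega_Q$, and each term is nonnegative.
\end{enumerate}
\end{lem}

\begin{proof}
The statement makes sense for every $\gamma$-cube and is invariant under translations and the dilations $\delta_r$. So we take $Q$ centred at $0$ and of a small fixed size $r_0$, chosen below. Let $h=h_0N^{-1/\kappa}$, where $h_0=h_0(\gamma)$ is small, and put
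\[
v(u)=\sum_{i=1}^n\gamma(u+ih),\qquad 1\le u\le2.
\]

\emph{Step 1: reduction to differences along $v$.} As $h\to0$, the curve $v$ tends to $n\gamma$ in $C^1[1,2]$. The tangents of $\gamma$ at $n$ distinct positive parameters are independent, by the bound on zeros recalled above. By Lemma \ref{lem:ift}, the sums $v(u_1)+\cdots+v(u_n)$ cover a box $z_0+[-2\eta',2\eta']^n$ with bounded Jacobian, where $\eta'$ does not depend on $h$. Choose $r_0$ so that $3Q\subset[-\eta',\eta']^n$. Then
\begin{align*}
\omega_Q&\lesssim\int_{3Q}\int_{3Q+z_0}|b(z)-b(y)|\ud z\ud y
\lesssim\int_{3Q}\int_{[1,2]^n}\Big|b\Big(y+\sum_iv(u_i)\Big)-b(y)\Big|\ud u\ud y\\
&\lesssim\int_1^2\int_E|b(y+v(u))-b(y)|\ud y\ud u,
\end{align*}
by telescoping, where $E$ is a fixed ball. Averaging over arithmetic progressions of step $h$, we find an $h$-separated set $\mathcal U\subset[1,2]$ with
\begin{equation}\label{eq:step1}
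\omega_Q\lesssim h\sum_{u\in\mathcal U}\int_E|b(y+v(u))-b(y)|\ud y.
\end{equation}

\emph{Step 2: one thin box.} Fix $u\in[1,2]$ and write $v=v(u)$. Let $L_u$ be the matrix with columns $h^l\gamma^{(l)}(u)/l!$, $1\le l\le n$, and let $R_u=L_u[-1,1]^n$. The determinant of $(\gamma'(u),\ldots,\gamma^{(n)}(u))$ is a power of $u$ times $\prod_i\alpha_i\prod_{i<i'}(\alpha_{i'}-\alpha_i)$. Hence
\[
|\det L_u|\sim h^{n(n+1)/2}=h^{\kappa-1},\qquad\|L_u^{-1}\|\lesssim h^{-n}.
\]
Define $\Gamma$ by $\gamma(u+h\sigma)=\gamma(u)+L_u\Gamma(\sigma)$. By Taylor's formula, $\Gamma$ is within $O(h)$ of $(\sigma,\sigma^2,\ldots,\sigma^n)$ in $C^3[0,n+1]$, uniformly in $u$. Apply Lemma \ref{lem:ift} with $\sigma^0=(1,\ldots,n)$ to obtain $\Sigma$, $U$, $U'$ and $\eta$. Note that $v=n\gamma(u)+L_u\Sigma(\sigma^0)$.

Let $B=y_0+\eta R_u$ and $B'=B+v$. For a large constant $C_1$, put
\[
Y_i=y_0+(i-1)\gamma(u)+C_1R_u,\qquad 1\le i\le n.
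\]
We claim that
\begin{equation}\label{eq:box}
h\int_B|b(y+v)-b(y)|\ud y\lesssim\mathcal S,
\end{equation}
where $\mathcal S$ is the supremum of $|\langle T_bF,G\rangle|$ over all $i$ and all $F,G$ with $|F|\le1_{Y_i}$ and $|G|\le1_{Y_i+\gamma(u)}$.

For $|f|\le1_B$ and $|g|\le1_{B'}$, consider $I=\iint(b(z)-b(y))f(y)g(z)\ud y\ud z$. If $y\in B$ and $z\in B'$, then $z=y+\sum_l\gamma(t_l)$ with $t_l=u+h\sigma_l$ for a unique $\sigma\in U$, and this $\sigma$ lies in $U'$. Take $\chi\in C_c^\infty(U)$ equal to $1$ on $U'$. Then $J=\chi|\det\Sigma'|$ is uniformly bounded in $C^2$, and
\[
I=|\det L_u|\int_U\int\Big(b\Big(y+\sum_l\gamma(t_l)\Big)-b(y)\Big)f(y)\,g\Big(y+\sum_l\gamma(t_l)\Big)J(\sigma)\ud y\ud\sigma.
\]
Write the difference as a sum of $n$ increments. In the $i$-th increment, freeze $\sigma_l$ for $l\ne i$, and substitute $w=y+\sum_{l<i}\gamma(t_l)$ and $t=t_i$. The integral in $(y,\sigma_i)$ becomes
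\begin{equation}\label{eq:inc}
\frac1h\int_0^\infty\int\big(b(w+\gamma(t))-b(w)\big)F(w)G(w+\gamma(t))\,tJ(\sigma)\ud w\frac{\ud t}{t},
\end{equation}
where $F=f(\cdot-\sum_{l<i}\gamma(t_l))$ and $G=g(\cdot+\sum_{l>i}\gamma(t_l))$. For $C_1$ large, these are supported in $Y_i$ and $Y_i+\gamma(u)$, respectively.

The factor $tJ(\sigma)$ is a uniformly $C^2$ function of $(t-u)/h$ with uniformly bounded support. So it equals $\int e^{i\tau t}\zeta(\tau)\ud\tau$ with $\|\zeta\|_1\lesssim1$. For $z=w+\gamma(t)$ and $t>0$ we have $t=z_1-w_1$, so $e^{i\tau t}$ can be absorbed into $F$ and $G$ as a pair of unimodular factors. Moreover, if $w\in Y_i$ and $z\in Y_i+\gamma(u)$, then
\begin{equation}\label{eq:sep}
z-w=\gamma(u)+O(h).
\end{equation}
For small $h_0$ all coordinates of $z-w$ are therefore at least $1/2$, and negative $t$ contribute nothing to \eqref{eq:off}. Thus \eqref{eq:inc} is $O(\mathcal S/h)$, and $|I|\lesssim|B|\mathcal S/h$.

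Taking $f=1_B$ and $g=1_{B'}\overline{\sign(b-b_B)}$ gives $h\int_{B'}|b-b_B|\lesssim\mathcal S$. Symmetrically, $h\int_B|b-b_{B'}|\lesssim\mathcal S$. The first bound also controls $h|B||b_B-b_{B'}|$, and \eqref{eq:box} follows.

\emph{Step 3: the family.} For each $u\in\mathcal U$, tile $\R^n$ by translates $B$ of $\eta R_u$, and keep the $O(h^{1-\kappa})$ tiles that meet $E$. This gives $O(h^{-\kappa})=O(N)$ pairs $\iota=(u,B)$. For each of them choose $i,F,G$ with $\langle T_bF,G\rangle\ge\mathcal S/2$, and set $f_\iota=|R_u|^{-1/2}F$ and $g_\iota=|R_u|^{-1/2}G$. By \eqref{eq:box} and \eqref{eq:step1},
\[
\sum_\iota\langle T_bf_\iota,g_\iota\rangle\gtrsim h^{1-\kappa}\omega_Q\sim N^{1-1/\kappa}\omega_Q,
\]
which is (c). For fixed $u$, the chosen sets $Y_i$ have bounded overlap and lie in a fixed ball. Summing over the $O(1/h)$ values of $u$ gives (a). By \eqref{eq:sep}, a point $(w,z)$ with $f_\iota(w)g_\iota(z)\ne0$ determines $u$ up to $O(h)$ and has $\rho(z-w)\sim1$. So the functions $f_\iota\otimes g_\iota$ have boundedly overlapping supports, which gives (b).
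\end{proof}

\subsection{A multiscale Cwikel inequality}
For $\xi\in\R^n$ put $\phi_\xi(\theta)=\xi\cdot\gamma(e^\theta)=\sum_i\xi_ie^{\alpha_i\theta}$. Following \cite{ACK}, we consider for $m\ge0$ the increasing sets
\[
E_m=\{\xi:\text{for some }\theta\in[0,1],\ |\phi_\xi^{(l)}(\theta)|\le2^{ml}\text{ for all }1\le l\le n\}.
\]
Call $g$ \emph{admissible} if $|g|\lesssim1$ and, for every $m\ge0$, $|g|\lesssim2^{-m}$ outside $E_m$. For $a=(j,m)$ with $j\in\Z$, put $E_a=\delta_{2^{-j}}E_m$ and $V_a=2^{m\kappa-jd}$.

\begin{lem}\label{lem:sets}
The functions $g_I(\xi)=\int_Ie^{-i\xi\cdot\gamma(t)}\ud t/t$ are admissible, uniformly over intervals $I\subset[1,2]$. Moreover, for some $c>0$,
\begin{equation}\label{eq:overlap}
O_{a,a'}:=\sup_{\zeta\in\R^n}|E_a\cap(E_{a'}+\zeta)|\lesssim2^{-c|a-a'|}(V_aV_{a'})^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Substitute $t=e^\theta$ and let $\xi\notin E_m$. The zeros of $\phi_\xi''$ and of the functions $\phi_\xi^{(l)}\pm2^{ml}$ cut $[0,1]$ into $O(1)$ intervals. On each of them $\phi_\xi'$ is monotone and $|\phi_\xi^{(l)}|\ge2^{ml}$ for one $l$. Van der Corput's lemma \cite[Chapter VIII]{St} gives $|g_I(\xi)|\lesssim2^{-m}$.

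For each $\theta\in[0,1]$ the numbers $y_l=\phi_\xi^{(l)}(\theta)$, $1\le l\le n$, are linear coordinates for $\xi$, with uniformly bounded transition matrices. Hence $|\xi|\lesssim2^{mn}$ on $E_m$, and so $|\phi_\xi^{(n)}|\lesssim2^{mn}$ throughout $[0,1]$. By Taylor's formula, $E_m$ is covered by the $O(2^m)$ boxes
\[
\{\xi:|\phi_\xi^{(l)}(\theta)|\le C2^{ml},\ 1\le l\le n\},\qquad\theta\in2^{-m}\Z\cap[0,1].
\]
Each has volume $O(2^{m(\kappa-1)})$, so $|E_a|\lesssim V_a$.

Let $\pi_i(z)=z\prod_{i'\ne i}(z-\alpha_{i'})$. Then $\pi_i(\partial_\theta)\phi_\xi=\pi_i(\alpha_i)e^{\alpha_i\theta}\xi_i$. Thus $\xi_i$ is a linear form in $y_1,\ldots,y_n$ in which the coefficient of $y_n$ has modulus comparable to $1$. Integrating first in $y_n$, we see that a slab $\{|\xi_i-\zeta_i|\le w\}$ meets $E_m$ in measure $O(2^{m\kappa}w2^{-mn})$.

Put $w_i(a)=2^{mn-j\alpha_i}$. Every translate of $E_{a'}$ lies in a slab of width $O(w_i(a'))$ in the $i$-th coordinate. After rescaling, this gives $O_{a,a'}\lesssim V_aw_i(a')/w_i(a)$, and the same holds with $a,a'$ exchanged. Hence, for every $i$,
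\[
O_{a,a'}\lesssim\max(V_a,V_{a'})\,2^{-|n(m-m')-\alpha_i(j-j')|}.
\]
Since $\alpha_1\ne\alpha_2$, the exponent has modulus $\gtrsim|a-a'|$ for $i=1$ or $i=2$. Take the geometric mean with the bound $O_{a,a'}\lesssim\min(V_a,V_{a'})$.
\end{proof}

For a sequence of functions $f=(f_j)$, write $\|f\|_{\mathcal X_r}^r=\sum_j2^{-jd}\|f_j\|_r^r$.

\begin{lem}\label{lem:cwikel}
Let $g_j$ be uniformly admissible, and let $f_j$ be bounded and compactly supported, with $|f_j|\le f_j'+f_j''$ for nonnegative $f_j',f_j''$. Then every finite sum $A=\sum_jf_j\,g_j(\delta_{2^j}D)$ satisfies
\[
\|A\|_{(k)}\lesssim k^{-1/\kappa}\|f'\|_{\mathcal X_\kappa}+k^{-1/q}\|f''\|_{\mathcal X_q}.
\]
\end{lem}

\begin{proof}
We first show that if $A_a=F_a\,G_a(D)$ with $|G_a|\le1_{E_a}$, then
\begin{equation}\label{eq:orth}
\Big\|\sum_aA_a\Big\|_{S^r}^r\lesssim\sum_ac_a^r,\qquad c_a=V_a^{1/r}\|F_a\|_r,\quad r\in\{2,q\}.
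\end{equation}
It suffices to treat finite sums. Inserting the indicator of $E_a\cap E_{a'}$ and using \eqref{eq:kss} twice gives
\[
\|A_aA_{a'}^*\|_{S^{r/2}}\lesssim\|F_a\|_r\|F_{a'}\|_r\,O_{a,a'}^{2/r}\lesssim2^{-2c|a-a'|/r}c_ac_{a'}.
\]
For $r=2$ this proves \eqref{eq:orth}, on taking traces.

Let $r=q$. The map $F\mapsto\overline{G_a}(D)\,F\,G_{a'}(D)$ is a contraction from $L^\infty$ to the bounded operators. It maps $L^2$ to $S^2$ with norm $O(O_{a,a'}^{1/2})$, because its kernel on the Fourier side is a multiple of $\overline{G_a(\xi)}\widehat F(\xi-\xi')G_{a'}(\xi')$. Since $q/2\ge2$, interpolation with $F=\overline{F_a}F_{a'}$ shows that $\|A_a^*A_{a'}\|_{S^{q/2}}$ obeys the same bound as $\|A_aA_{a'}^*\|_{S^{q/2}}$.

We now argue as in the Cotlar--Stein lemma. The left side of \eqref{eq:orth} is the sum of the traces $\tr(A_{a_1}^*A_{a_2}\cdots A_{a_{q-1}}^*A_{a_q})$. Pair consecutive factors in the two cyclic ways, apply H\"older's inequality, and take the geometric mean. With $a_{q+1}=a_1$, each trace is at most a constant times
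\[
\prod_{i=1}^qc_{a_i}2^{-c|a_i-a_{i+1}|/q}.
\]
Using $\prod_ic_{a_i}\le\sum_ic_{a_i}^q$ and summing proves \eqref{eq:orth}.

Decompose $g_j$ over the sets $E_m\setminus E_{m-1}$, with $E_{-1}=\emptyset$. This gives the norm convergent expansion
\[
A=\sum_j\sum_{m\ge0}2^{-m}f_j\,G_{j,m}(D),\qquad|G_{j,m}|\lesssim1_{E_{(j,m)}}.
\]
Since $q>\kappa$, \eqref{eq:orth} yields $\|A\|_{S^q}\lesssim\|f\|_{\mathcal X_q}$, and so $\|A\|_{(k)}\lesssim k^{-1/q}\|f\|_{\mathcal X_q}$.

Next let $\lambda=k^{-1/\kappa}\|f\|_{\mathcal X_\kappa}$. As in \cite{Cw}, write $A=A^>+A^\le$ by splitting each $2^{-m}f_j$ according to whether its modulus exceeds $\lambda$. As $2<\kappa<q$, \eqref{eq:orth} gives
\begin{align*}
\|A^>\|_{S^2}^2&\lesssim\sum_j2^{-jd}\int|f_j|^2\sum_{2^m<|f_j|/\lambda}2^{m(\kappa-2)}\lesssim\lambda^{2-\kappa}\|f\|_{\mathcal X_\kappa}^\kappa=k\lambda^2,\\
\|A^\le\|_{S^q}^q&\lesssim\sum_j2^{-jd}\int|f_j|^q\sum_{2^m\ge|f_j|/\lambda}2^{m(\kappa-q)}\lesssim\lambda^{q-\kappa}\|f\|_{\mathcal X_\kappa}^\kappa=k\lambda^q.
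\end{align*}
Hence $\|A\|_{(k)}\lesssim k^{-1/\kappa}\|f\|_{\mathcal X_\kappa}$. To finish, apply this bound to $f_j1_{\{f_j'\ge f_j''\}}$, and the previous one to the rest of $f_j$.
\end{proof}

\subsection{Splitting the symbol}
For a function $\phi$ write $\phi_j=2^{-jd}\phi\circ\delta_{2^{-j}}$. Fix $\varphi\in C_c^\infty(B(0,1/3))$ with integral $1$, and put
\begin{gather*}
\Phi=3\varphi*\varphi-2\varphi*\varphi*\varphi,\qquad P_jb=\Phi_j*b,\qquad\psi=\varphi_{-1}-\varphi,\\
\wt\psi=3(\varphi_{-1}+\varphi)-2(\varphi_{-1}*\varphi_{-1}+\varphi_{-1}*\varphi+\varphi*\varphi).
\end{gather*}
These functions are supported in $B(0,1)$. We have $\int\Phi=1$, $\int\psi=\int\wt\psi=0$, and $P_{j-1}b-P_jb=\wt\psi_j*\psi_j*b$. By cancellation,
\begin{equation}\label{eq:basic}
|\psi_j*b(x)|+|P_{j-1}b(x)-P_jb(x)|+2^{j\alpha_i}|\partial_iP_jb(x)|\lesssim\osc(b,B(x,2^j)).
\end{equation}
If $x\in Q\in\D_j$, the right side is $O(\omega_Q)$.

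\begin{lem}\label{lem:split}
Let $b\in\BMO_\gamma$ and $\lambda=\Omega_k(b)>0$. Then $b=b_0+b_1$, where $b_0\in C_c^\infty$ and
\[
\|b_1\|_{\BMO_\gamma}\lesssim\lambda,\qquad\sum_{R\in\D}\min(\omega_R(b_0),\lambda)^q\lesssim k\lambda^q.
\]
\end{lem}

\begin{proof}
\emph{Step 1: the bad cubes.} The family $\mathcal B_0=\{Q\in\D:\omega_Q>\lambda\}$ has fewer than $k$ members, so $\sum_{\mathcal B_0}\omega_Q^\kappa\le k\lambda^\kappa$. Put $\wt\omega_Q=(\fint_{4Q}|b-b_{4Q}|^2)^{1/2}$.

Subdivide $4Q$ into nested grids, where in generation $l\ge0$ the $i$-th side is cut into $2^{\lfloor l\alpha_i\rfloor}$ equal parts. Each rectangle has boundedly many children. The dyadic Fefferman--Stein inequality \cite{FS} therefore gives $\fint_{4Q}|b-b_{4Q}|^\kappa\lesssim\fint_{4Q}(M^\#b)^\kappa$, where $M^\#b(x)$ is the supremum of the mean oscillations over the grid rectangles containing $x$. Such a rectangle is contained in, and has volume comparable to, $3Q'$ for some $Q'\in\D$ with $x\in Q'$ and $\ell(Q')\le32\ell(Q)$. Hence
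\[
\wt\omega_Q^\kappa\lesssim\lambda^\kappa+\sum_{Q'\in\mathcal B_0,\ \ell(Q')\le32\ell(Q)}\omega_{Q'}^\kappa\frac{|Q'\cap4Q|}{|Q|}.
\]
The sum of the last term over all $Q\in\D$ is $O(k\lambda^\kappa)$. So for a large constant $C$, the family $\mathcal B=\{Q\in\D:\wt\omega_Q>C\lambda\}$ has at most $k$ members. Call the other cubes of $\D$ \emph{good}. Let $U_j$ be the union of the cubes in $\mathcal B\cap\D_j$, and define
\[
b_0=\sum_j\wt\psi_j*(1_{U_j}\,\psi_j*b)\in C_c^\infty,\qquad b_1=b-b_0.
\]

\emph{Step 2: the estimate for $b_1$.} Put $F_j=1_{U_j^c}\,\psi_j*b$, so that $|F_j|\lesssim\lambda$. Fix $B=B(x_0,r)$. Among the good cubes of size at most $r$ that meet $2B$, select disjoint cubes $Q_\nu$ greedily, in order of decreasing size. Each of these good cubes meets some $Q_\nu$ that is at least as large. Consequently, if $x\in2B$, $2^j\le r$ and $F_j(x)\ne0$, then $B(x,2^j)\subset4Q_\nu$ for some $\nu$. Since $\sum_j|\widehat\psi(\delta_{2^j}\xi)|^2\lesssim1$, Plancherel's theorem gives
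\[
\sum_{2^j\le r}\int_{2B}|F_j|^2\lesssim\sum_\nu\int_{4Q_\nu}|b-b_{4Q_\nu}|^2\lesssim\lambda^2\sum_\nu|Q_\nu|\lesssim\lambda^2|B|.
\]
By the corresponding bound for $\wt\psi$, every finite sum of the terms $\wt\psi_j*F_j$ with $2^j\le r$ has $L^2(B)$ norm $O(\lambda|B|^{1/2})$. For $2^j>r$, the function $\wt\psi_j*F_j$ varies by $O(\lambda r2^{-j})$ on $B$. Thus, for all large $J$, the function
\[
\sum_{|j|\le J}\wt\psi_j*F_j=P_{-J-1}b-P_Jb-b_0
\]
has mean oscillation $O(\lambda)$ on $B$. As $J\to\infty$, we have $P_{-J-1}b\to b$ in $L^1(B)$, and $\osc(P_Jb,B)\to0$ by \eqref{eq:basic}. Hence $\osc(b_1,B)\lesssim\lambda$.

\emph{Step 3: the estimate for $b_0$.} We claim that
\begin{equation}\label{eq:grad}
|\partial_ib_0|\lesssim\lambda\sum_{Q\in\mathcal B}\ell(Q)^{-\alpha_i}1_{2Q}.
\end{equation}
Fix $x$. Only those $j$ for which $B(x,2^j)$ meets $U_j$ contribute to $\partial_ib_0(x)$, and for each of them $x\in2Q$ for some $Q\in\mathcal B\cap\D_j$. So it suffices to charge $O(\lambda2^{-j\alpha_i})$ to each such $j$.

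Call $j$ \emph{full} if $B(x,2^j)\subset U_j$. If $j$ is not full, then $B(x,2^{j+1})\subset4Q$ for a good $Q\in\D_j$. By \eqref{eq:basic}, the $j$-th term of $\partial_ib_0(x)$ is then $O(\lambda2^{-j\alpha_i})$, and so are $\partial_iP_jb(x)$ and $\partial_iP_{j-1}b(x)$. The terms in a maximal run $j_1\le j\le j_2$ of full indices telescope to
\[
\partial_iP_{j_1-1}b(x)-\partial_iP_{j_2}b(x).
\]
As $j_1-1$ and $j_2+1$ are not full, this is $O(\lambda2^{-j_1\alpha_i}+\lambda2^{-j_2\alpha_i})$. This proves \eqref{eq:grad}.

The Poincar\'e inequality on $3R$ now gives
\[
\omega_R(b_0)\lesssim\lambda\sum_{Q\in\mathcal B}\sum_{i=1}^n\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{\alpha_i}\frac{|2Q\cap3R|}{|R|}\lesssim\lambda\sum_{l\in\Z}2^{-|l|}n_l(R),
\]
where $n_l(R)$ counts the $Q\in\mathcal B$ with $\ell(Q)=2^l\ell(R)$ and $2Q\cap3R\ne\emptyset$. Here we used $\alpha_i\ge1$ and $d-\alpha_i\ge1$. For $l\ge0$ we have $n_l(R)\lesssim1$ and $\sum_Rn_l(R)\lesssim k2^{ld}$. Since $q>d$, these terms together have $\ell^q(\D)$ norm $O(\lambda k^{1/q})$. For $l<0$ we have $\sum_Rn_l(R)\lesssim k$, so these terms together have $\ell^1(\D)$ norm $O(\lambda k)$. As $\min(t,\lambda)^q\le\lambda^{q-1}t$, the lemma follows.
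\end{proof}

\section{Proof of the main result}
Suppose that $T_b$ is bounded on $L^p$. Lemma \ref{lem:key} with $N=1$ gives $\omega_Q\lesssim\|T_b\|_{L^p\to L^p}$ for all $Q\in\D$, so $b\in\BMO_\gamma$. By \eqref{eq:bglw}, $T_b$ is also bounded on $L^2$, and the two extensions agree on $L^2\cap L^p$. We may assume that $b$ is not constant, so that $0<\Omega_k(b)<\infty$ for all $k$.

\subsection{The upper bound in \eqref{eq:L2}}
Let $\lambda=\Omega_k(b)$ and split $b=b_0+b_1$ as in Lemma \ref{lem:split}. By \eqref{eq:bglw} we have $\|T_{b_1}\|_{L^2\to L^2}\lesssim\lambda$. It remains to prove that $\|T_{b_0}\|_{(k)}\lesssim\lambda$.

Since $\omega_Q(b_0)\le\omega_Q(b)+\|b_1\|_{\BMO_\gamma}$, for a suitable constant $C$ we have
\[
\omega_Q(b_0)\le\omega_Q'+\omega_Q'',\qquad\omega_Q'=\omega_Q(b)1_{\{\omega_Q(b)>\lambda\}},\qquad\omega_Q''=\min(\omega_Q(b_0),C\lambda).
\]
Put $W_j'=\sum_{Q\in\D_j}\omega_Q'1_Q$, define $W_j''$ likewise, and let $W_j=W_j'+W_j''$. For $l\ge0$,
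\begin{equation}\label{eq:W}
\|(W'_{j-l})_j\|_{\mathcal X_\kappa}\le2^{-ld/\kappa}k^{1/\kappa}\lambda,\qquad
\|(W''_{j-l})_j\|_{\mathcal X_q}\lesssim2^{-ld/q}k^{1/q}\lambda,
\end{equation}
by the definition of $\Omega_k$ and by Lemma \ref{lem:split}.

Let $H_jf=\int_{2^j}^{2^{j+1}}f(\cdot-\gamma(t))\ud t/t$, so that $H_j=g_{[1,2]}(\delta_{2^j}D)$. We show that all finite sums $\sum_j[b_0,H_j]$ have $\|\cdot\|_{(k)}$ norm $O(\lambda)$. After a reflection of coordinates the same proof applies to the branch $t<0$. Lower semicontinuity then gives the bound for $T_{b_0}$. Write
\[
[b_0,H_j]=(b_0-P_jb_0)H_j-H_j(b_0-P_jb_0)+[P_jb_0,H_j].
\]
By \eqref{eq:basic}, $|b_0-P_jb_0|\lesssim\sum_{l\ge0}W_{j-l}$. So Lemma \ref{lem:cwikel} and \eqref{eq:W} bound the sum of the first terms by $O(\lambda)$. They also bound the sum of the second terms, after taking adjoints.

For the third terms, integrate the derivative of $P_jb_0$ along the curve. This gives
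\[
[P_jb_0,H_j]=\int_0^2f_{j,\tau}\;g_{[\max(1,\tau),2]}(\delta_{2^j}D)\ud\tau,
\]
where
\[
f_{j,\tau}(x)=\sum_i2^{j\alpha_i}\gamma_i'(\tau)\,(\partial_iP_jb_0)(x-\gamma(2^j\tau)).
\]
By \eqref{eq:basic}, $|f_{j,\tau}|\lesssim W_j(\cdot-\gamma(2^j\tau))$. Apply Lemma \ref{lem:cwikel} and \eqref{eq:W} for each $\tau$, and integrate. We have proved that
\begin{equation}\label{eq:upper}
s_k(T_b)\lesssim\Omega_k(b),\qquad k\ge1.
\end{equation}

\subsection{The lower bound in \eqref{eq:L2}}
Fix $k$, and let $K=Mk$ for an integer $M\ge2$ to be chosen. Write $\Omega_K=\Omega_K(b)$. Choose a family $\mathcal F$ of $K$ cubes with $\sum_{\mathcal F}\omega_Q^\kappa\ge K\Omega_K^\kappa/2$, and set
\[
N_Q=1+\lfloor(\omega_Q/\Omega_K)^\kappa\rfloor,\qquad\text{so that}\qquad\sum_{Q\in\mathcal F}N_Q\le2K.
\]
Apply Lemma \ref{lem:key} to each $Q\in\mathcal F$ with $N=N_Q$, and collect all the pairs $(f_\iota,g_\iota)$. There are $O(K)$ of them. Define
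\[
X=\sum_\iota\langle\,\cdot\,,g_\iota\rangle f_\iota,\qquad\mathbf T=\big(\langle T_bf_{\iota'},g_\iota\rangle\big)_{\iota,\iota'}.
\]
By (a) and (b), the kernels $X_Q$ have boundedly overlapping supports. Hence $\|X\|_{S^2}^2\lesssim K$. By (c), for some $c_0=c_0(\gamma)>0$,
\[
\tr\mathbf T\gtrsim\sum_{Q\in\mathcal F}N_Q^{1-1/\kappa}\omega_Q\ge\Omega_K^{1-\kappa}\sum_{Q\in\mathcal F}\omega_Q^\kappa,\qquad\text{and so}\qquad\tr\mathbf T\ge2c_0K\Omega_K.
\]

Let $|\mu_1|\ge|\mu_2|\ge\cdots$ be the eigenvalues of the matrix $\mathbf T$. Its nonzero eigenvalues are those of $XT_b$. The inequalities of Weyl and Horn therefore give
\begin{equation}\label{eq:tr}
2c_0K\Omega_K\le\sum_j|\mu_j|\le\sum_js_j(X)s_j(T_b),
\end{equation}
and each of these sums has $O(K)$ nonzero terms. For $j\le K$, \eqref{eq:upper} and \eqref{eq:mono} give $s_j(T_b)\lesssim(K/j)^{1/\kappa}\Omega_K$. As $\kappa>2$,
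\[
\sum_{j\le2k}|\mu_j|\le\sum_{j\le2k}s_j(X)s_j(T_b)\le\|X\|_{S^2}\Big(\sum_{j\le2k}s_j(T_b)^2\Big)^{1/2}\lesssim M^{\frac1\kappa-\frac12}K\Omega_K.
\]
Fix $M=M(\gamma)$ so large that this is at most $c_0K\Omega_K$. The terms with $j>2k$ then contribute at least $c_0K\Omega_K$ to each sum in \eqref{eq:tr}. Since $\sum_js_j(X)\lesssim K^{1/2}\|X\|_{S^2}\lesssim K$, and $\Omega_K\ge M^{-1/\kappa}\Omega_k$, we conclude that
\begin{equation}\label{eq:eig}
s_k(T_b)\gtrsim\Omega_k(b)\qquad\text{and}\qquad|\mu_{2k}|\gtrsim\Omega_k(b).
\end{equation}
This completes the proof of \eqref{eq:L2}.

\subsection{The lower bound on $L^p$}
We keep the objects just constructed, and renormalize the test functions without changing the eigenvalues of $\mathbf T$. For $Q\in\mathcal F$ put
\[
e_Q=\frac{N_Q}{|Q|},\qquad\Delta_Q=\sum_{\substack{R\in\mathcal F,\ \ell(R)\ge\ell(Q)\\ \Lambda R\cap\Lambda Q\ne\emptyset}}e_R,\qquad\text{and let}\qquad\Delta=\sum_{R\in\mathcal F}e_R1_{3\Lambda R}.
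\]
Then $\int\Delta\lesssim K\sim k$, and $\Delta_Q\le\Delta$ on $\Lambda Q$. For every $\theta>0$,
\begin{equation}\label{eq:dens}
\sum_{Q\in\mathcal F}\Delta_Q^{\theta-1}e_Q1_{\Lambda Q}\lesssim_\theta\Delta^\theta.
\end{equation}
For $\theta\ge1$ this is immediate. For $\theta<1$, fix $x$ and list the cubes with $x\in\Lambda Q$ as $Q_1,Q_2,\ldots$, in order of decreasing size. Then $\Delta_{Q_i}\ge e_{Q_1}+\cdots+e_{Q_i}$, so the sum at $x$ is at most $\int_0^{\Delta(x)}t^{\theta-1}\ud t$.

If the pair $\iota$ belongs to $Q$, set $\wt f_\iota=\Delta_Q^{1/p-1/2}f_\iota$ and $\wt g_\iota=\Delta_Q^{1/2-1/p}g_\iota$. By (a) and \eqref{eq:dens}, with $\theta=2/p$ and $\theta=2/p'$,
\[
\Big\|\Big(\sum_\iota|\wt f_\iota|^2\Big)^{1/2}\Big\|_p\lesssim k^{1/p},\qquad\Big\|\Big(\sum_\iota|\wt g_\iota|^2\Big)^{1/2}\Big\|_{p'}\lesssim k^{1/p'}.
\]
For a bounded operator $S$ on $L^p$, let $\mathbf M(S)=(\langle S\wt f_{\iota'},\wt g_\iota\rangle)_{\iota,\iota'}$. Then
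\begin{equation}\label{eq:nuc}
\|\mathbf M(S)\|_{S^1}\lesssim k\|S\|_{L^p\to L^p}.
\end{equation}
Indeed, the left side is the supremum of $|\sum_\iota\langle Sf^U_\iota,\wt g_\iota\rangle|$ over unitary matrices $U$, where $f_\iota^U=\sum_{\iota'}U_{\iota'\iota}\wt f_{\iota'}$. The family $(f^U_\iota)$ has the same square function as $(\wt f_\iota)$, and by the Marcinkiewicz--Zygmund theorem $S$ acts on $L^p(\ell^2)$ with the same norm. H\"older's inequality now gives \eqref{eq:nuc}.

Write $a_j=a_j(T_b;L^p)$. If $F$ has rank less than $j$, so has $\mathbf M(F)$. Hence
\[
s_{2j-1}(\mathbf M(T_b))\le s_j(\mathbf M(T_b-F))\lesssim\frac kj\|T_b-F\|_{L^p\to L^p},
\]
and therefore $s_{2j}(\mathbf M(T_b))\le s_{2j-1}(\mathbf M(T_b))\lesssim(k/j)a_j$. The matrix $\mathbf M(T_b)$ is conjugate to $\mathbf T$ by a diagonal matrix, so its eigenvalues are the $\mu_j$. By Weyl's inequality and $k^k/k!\le e^k$,
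\[
|\mu_{2k}|\le\Big(\prod_{j\le2k}s_j(\mathbf M(T_b))\Big)^{1/(2k)}\lesssim\Big(\prod_{j\le k}\frac kj\,a_j\Big)^{1/k}\le e\Big(\prod_{j\le k}a_j\Big)^{1/k}.
\]
Together with \eqref{eq:eig} this gives \eqref{eq:Lp}, and Theorem \ref{thm:main} is proved.

\subsection{Proof of Corollary \ref{cor}}
For (i), let $K=k\lceil1+\log(k+1)\rceil$ and $\theta=k/K\le1/2$. By \eqref{eq:bglw} and \eqref{eq:mono}, $a_1\lesssim\Omega_1\le K^{1/\kappa}\Omega_K$. Also $K^\theta\lesssim1$. So \eqref{eq:Lp} gives
\[
\Omega_K\lesssim a_1^\theta a_k^{1-\theta}\lesssim\Omega_K^\theta a_k^{1-\theta},
\]
and hence $\Omega_K\lesssim a_k$. Now apply \eqref{eq:mono}.

For (ii), we estimate $\Omega_k(b)$ and use \eqref{eq:L2}. Constants may now depend on $b$. If $b$ does not depend on $x_1$, then some nonzero $\omega_Q$ is repeated infinitely often, and $\Omega_k\gtrsim1$. Otherwise there is $\phi\in C_c^\infty$ with $\int b\,\partial_1\phi\ne0$, and then $|\int\phi\,\partial_1P_{-l}b|\gtrsim1$ for all $l\ge l_0$. Let $\mathcal F_l$ consist of the $O(2^{ld})$ cubes of $\D_{-l}$ that meet the support of $\phi$. By \eqref{eq:basic} and H\"older's inequality,
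\[
\sum_{Q\in\mathcal F_l}\omega_Q\gtrsim2^{l(d-1)},\qquad\sum_{Q\in\mathcal F_l}\omega_Q^\kappa\gtrsim2^{l(d-\kappa)}.
\]
Summing over the $l\ge l_0$ with $2^{ld}\le ck$, for a small $c>0$, gives $\Omega_k\gtrsim\beta_k$ for large $k$. The remaining $k$ are covered by $\Omega_k>0$.

Finally, let $b\in C_c^1$. In generation $\D_{-l}$, $l\ge0$, only $O(2^{ld})$ of the $\omega_Q$ are nonzero, and each is $O(2^{-l})$. In generation $\D_l$, $l>0$, only $O(1)$ are nonzero, and each is $O(2^{-ld})$. Thus $\omega_j^*\lesssim j^{-1/d}$, which gives $\Omega_k\lesssim\beta_k$. \qed

\begin{thebibliography}{00}
\bibitem{ACK} G.I. Arkhipov, V.N. Chubarikov, A.A. Karatsuba, Trigonometric sums in number theory and analysis, de Gruyter, Berlin, 2004.

\bibitem{BGLW} T. Bongers, Z. Guo, J. Li, B.D. Wick, Commutators of Hilbert transforms along monomial curves, Studia Math. 257 (2021), 295--311.

\bibitem{BGG} L. Brandolini, G. Gigante, A. Greenleaf, A. Iosevich, A. Seeger, G. Travaglini, Average decay estimates for Fourier transforms of measures supported on curves, J. Geom. Anal. 17 (2007), 15--40.

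\bibitem{Cw} M. Cwikel, Weak type estimates for singular values and the number of bound states of Schr\"odinger operators, Ann. of Math. 106 (1977), 93--100.

\bibitem{FS} C. Fefferman, E.M. Stein, $H^p$ spaces of several variables, Acta Math. 129 (1972), 137--193.

\bibitem{Hyt} T. Hyt\"onen, Rough spectral asymptotics for commutators of general singular integrals, arXiv:2609.30961.

\bibitem{Jan} S. Janson, Mean oscillation and commutators of singular integral operators, Ark. Mat. 16 (1978), 263--270.

\bibitem{JW} S. Janson, T.H. Wolff, Schatten classes and commutators of singular integral operators, Ark. Mat. 20 (1982), 301--310.

\bibitem{Ko} H. K\"onig, Eigenvalue distribution of compact operators, Birkh\"auser, Basel, 1986.

\bibitem{LMO} K. Li, H. Martikainen, T. Oikari, Curved commutators in the plane, Math. Ann. 395 (2026), Paper No. 66.

\bibitem{LZ} K. Li, Y. Zeng, Curved commutators in higher dimensions, arXiv:2609.18613.

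\bibitem{O22} T. Oikari, Lower bound of the parabolic Hilbert commutator, Adv. Math. 404 (2022), 108451.

\bibitem{O23} T. Oikari, On the $L^p$-to-$L^q$ boundedness and compactness of commutators along monomial curves, arXiv:2304.00621.

\bibitem{RS} R. Rochberg, S. Semmes, Nearly weakly orthonormal sequences, singular value estimates, and Calder\'on--Zygmund operators, J. Funct. Anal. 86 (1989), 237--306.

\bibitem{Si} B. Simon, Trace ideals and their applications, 2nd ed., American Mathematical Society, Providence, 2005.

\bibitem{St} E.M. Stein, Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals, Princeton University Press, 1993.
\end{thebibliography}
\end{document}
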